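\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Br}{Br}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fy}{\mathfrak{y}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
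\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\La}{\Lambda}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\opp}{\mathrm{opp}}

\begin{document}

\title[Rational points on Drinfeld-Stuhler varieties]{Rational points on Drinfeld-Stuhler varieties: an obstruction at infinity and a complete criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find a reciprocity law at the infinite place which obstructs rational points on Drinfeld-Stuhler varieties over finite extensions of $\mathbb F_q(T)$. We construct counterexamples to the Hasse principle among these varieties in every dimension, over fields of every degree that the local conditions allow. We also give a necessary and sufficient condition for the existence of a rational point, valid for every division algebra split at infinity and every finite extension.
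\end{abstract}

\maketitle

\section{Introduction}

Over $F=\F_q(T)$, the role of abelian surfaces with quaternionic multiplication is played by Drinfeld-Stuhler modules, or equivalently by the $\sD$-elliptic sheaves of Laumon, Rapoport and Stuhler \cite{LRS}. Put $A=\F_q[T]$. Throughout, $D$ is a central division algebra over $F$ of dimension $d^2\geq 4$ which is split at $\infty=1/T$. We write $O_D$ for a maximal $A$-order and $\fd$ for the product of the primes that ramify in $D$. Drinfeld-Stuhler $O_D$-modules have a coarse moduli space $X^D$, which is a projective $F$-variety of dimension $d-1$.

Following Jordan's work on Shimura curves \cite{Jordan}, Arai, Kondo and Papikian used canonical isogeny characters to obtain sufficient conditions for $X^D(K)=\emptyset$; see \cite[Thms. 6.6, 6.10, 6.13]{AKP}. In these theorems $K$ has degree $d$ and splits $D$, and $D$ has invariant $1/d$ at a prime $\fp$. One also needs either a condition on a ray class group of $K$, or an auxiliary prime $\fy$, totally ramified in $K$, for which $\fp$ avoids a certain exceptional set. Arai, Hattori, Kondo and Papikian \cite{AHKP} later proved another explicit criterion in degree $d$ and obtained infinite families of counterexamples to the Hasse principle. The counterexamples in both papers, like the earlier ones of \cite{PapLocal} for $\deg\fd\geq 20$, have $d=2$. Both papers leave the higher-dimensional case open.

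We go further in three directions:
\begin{enumerate}
\item an explicit criterion with no auxiliary prime and no exceptional set, which also applies to fields of large degree;
\item counterexamples to the Hasse principle for all $q$ and all $d$;
\item a criterion which is necessary as well as sufficient, for all $D$ and $K$.
\end{enumerate}

Call a prime $\fq$ \textit{rigid} for $D$ if $D_\fq=D\otimes_FF_\fq$ is a division algebra and every prime factor of $d$ divides $\deg\fq$. When $d$ is prime, these are simply the ramified primes of degree divisible by $d$. Put
$$w=1+q+\cdots+q^{d-1}.$$

\begin{thm}\label{thmA}
Assume that $D$ has at least two rigid primes, and let $K/F$ be a finite extension. Then $X^D(K)=\emptyset$ in each of the following cases:
\begin{enumerate}
\item $[K:F]=d$ and $\infty$ is not totally ramified in $K$;
\item $\infty$ is inert in $K$ and $w\nmid [K:F]$.
\end{enumerate}
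\end{thm}

The proof uses an invariant $c(\phi)\in K^\times/(K^\times)^w$, analogous to the leading coefficient of a Drinfeld module. Modulo $w$, its divisor is supported over $\infty$ and has a very restricted shape there (Theorem \ref{thmRec}).

\begin{thm}\label{thmB}
Assume that $D$ has a rigid prime, and let $n$ be a positive multiple of $d$.
\begin{enumerate}
\item $X^D$ violates the Hasse principle over infinitely many separable extensions of $F$ of degree $n$.
\item If $D$ has two rigid primes and $w\nmid n$ (for instance, $n=d$), then $X^D$ violates the Hasse principle over every extension of degree $n$ in which $\infty$ and all primes of degree $\leq d\deg\fd$ are inert.
\end{enumerate}
\end{thm}

The varieties in this theorem are smooth. The condition $d\mid n$ is necessary for them to have points everywhere locally.

\begin{example}
Let $q=3$, $d=2$ and $\fd=(T^2+1)(T^2+T+2)$, one of the algebras considered in \cite{AKP}. Then $X^D(F(\sqrt{\fm}))=\emptyset$ for every non-square $\fm\in A$ of even degree.

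Let $q=2$, $d=3$ and $\fd=(T^3+T+1)(T^3+T^2+1)$. Then the surface $X^D$ violates the Hasse principle over all cubic fields which are inert at $\infty$ and at the primes of degree $\leq 18$.
\end{example}

The torsion of a Drinfeld-Stuhler module $\phi$ over a field $L\supset F$ gives a representation $\rho_\phi:G_L\to\widehat{O}_D^\times$. The canonical isogeny character at $\fp$ is a quotient of $\rho_\phi$ modulo $\fp$. The method of \cite{AKP} shows that no global character has the required local behaviour. Our third theorem says that this method becomes complete once all levels are used. Let $(\phi_v)$ be a family of Drinfeld-Stuhler modules, one over each completion $K_v$ of $K$. We say that it is \textit{coherent at level $\fn$} if there is a continuous homomorphism $G_K\to (O_D/\fn)^\times$ whose restriction to each $G_{K_v}$ is conjugate to $\rho_{\phi_v}$ modulo $\fn$.

\begin{thm}\label{thmC}
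Let $K$ be any finite extension of $F$.
\begin{enumerate}
\item $X^D(K)\neq\emptyset$ if and only if some family $(\phi_v)$ is coherent at every level.
\item If $D$ has a rigid prime, then $X^D(K)=\emptyset$ if and only if there is a single level $\fn$ at which no family is coherent.
\end{enumerate}
\end{thm}

Theorem \ref{thmConverse} is a version of (1) in terms of Frobenius polynomials. We never assume that $K$ splits $D$. This is possible because every point of $X^D(K)$ comes from a module over $K$ (Theorem \ref{thmModuli}), as was expected in \cite[Rem. 6.3]{AKP}.

\begin{rem}
Skorobogatov \cite{Sko} interpreted Jordan's method as descent along a finite covering. Helm and Voloch \cite{HV} and Patrikis, Voloch and Zarhin \cite{PVZ} studied the sufficiency of finite descent on moduli spaces over number fields by realizing compatible systems geometrically, using modularity or the Fontaine-Mazur and related conjectures. We follow that strategy for Theorem \ref{thmC} and prove the required realization directly. For non-isotrivial curves of genus $\geq 2$ over global function fields, the Brauer-Manin obstruction is known to be the only one \cite{PV}, \cite{CV}. These results on curves do not cover $d>2$, and they do not single out congruence coverings.
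\end{rem}

\begin{rem}
By Theorem \ref{thmCM}, $X^D(K)\neq\emptyset$ if $K=\F_q(s)$ splits $D$ and $T$ is a polynomial of degree $d$ in $s$. The same holds for $K=\F_{q^d}(T)$ if all primes dividing $\fd$ have degree prime to $d$. So Theorem \ref{thmA}(1) needs both its hypothesis on $\infty$ and some hypothesis on $D$. We do not decide whether one rigid prime is enough there. We also obtain no explicit bound for $\fn$ in Theorem \ref{thmC}(2).
\end{rem}

\section{Preliminaries}\label{sPrelim}

For a field $L$ we put $G_L=\mathrm{Gal}(L^\sep/L)$. The degree of a place $v$ is the degree of its residue field $k_v$ over $\F_q$, and $|v|=q^{\deg v}$. Frobenius elements are geometric. If $L$ is an $A$-field, then $\theta$ is the image of $T$ in $L$, while $T$ itself is the coordinate on $\p^1_L$. Let $\sigma$ be the endomorphism of $L(T)$ which fixes $T$ and is the $q$-th power map on $L$. If $\tau$ is a semilinear map and $N$ is a module or a sheaf, \textit{we write $\tau N$ for the span of the image of $N$}.

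Let $M$ be a finite free $L[T]$-module with a $\sigma$-semilinear endomorphism $\tau$. For a prime $\fl$ with $\tau M+\fl M=M$, put
$$H_\fl(M)=\varprojlim_m\,(M/\fl^mM\otimes_LL^\sep)^{\tau=1},\qquad V_\fl(M)=H_\fl(M)\otimes_AF.$$
By Lang's theorem, $H_\fl(M)/\fl^m\otimes_{\F_q}L^\sep=M/\fl^mM\otimes_L L^\sep$. Thus an endomorphism of $(M,\tau)$ has the same characteristic polynomial on $M$ and on $V_\fl(M)$. Writing $\End^0(M)=\End(M,\tau)\otimes_AF$, the map $\End^0(M)\otimes_F F_\fl\to\End V_\fl(M)$ is injective. We call $M$ a \textit{motive} if $(T-\theta)M\subset\tau M$; cf. \cite{Anderson}. If $L$ is finite, Frobenius acts on $V_\fl(M)$ as the endomorphism $\tau^{[L:\F_q]}$.

\begin{thm}[Taguchi, Tamagawa, Stalder; see \cite{Taguchi}, \cite{Stalder}]\label{thmTate}
Let $M$ be a motive over a finite extension $K$ of $F$. Then $\End^0(M)\otimes_F F_\fl=\End_{G_K}V_\fl(M)$. If $M$ is a direct sum of simple motives, then $V_\fl(M)$ is semisimple.
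\end{thm}

Extend $O_D$ to a sheaf $\sD$ of maximal orders on $\p^1_{\F_q}$. Its fibre at $\infty$ is $M_d(\F_q)$.

\begin{defn}
A \textit{chain} over a field $L\supset\F_q$ consists of an $L(T)$-vector space $V$ of dimension $d^2$ with a right action of $D$, a $\sigma$-semilinear map $\tau:V\to V$ commuting with $D$, and $\sD$-stable vector bundles $\cE_i$ ($i\in\Z$) on $\p^1_L$ with generic fibre $V$, such that
$$\cE_i\subset\cE_{i+1},\quad \tau\cE_i\subset\cE_{i+1},\quad \cE_{i+d}=\cE_i(\infty),\quad \dim_L\cE_{i+1}/\cE_i=d.$$
The module $M$ of sections of $\cE_i$ over $\Spec L[T]$ is independent of $i$. A chain over an $A$-field is a \textit{$\sD$-elliptic sheaf} if $M$ is a motive and $\tau\cE_i=\cE_{i+1}$ at $\infty$.
\end{defn}

Up to a shift of the index, $\sD$-elliptic sheaves are equivalent to Drinfeld-Stuhler modules \cite[\S3]{PapDS}. We identify the two notions and fix the index by $0\leq\deg\cE_0<d$. Comparing degrees gives $\dim_LM/\tau M=d$. If $L\supset F$, this quotient is a $D\otimes_FL$-module, so $L$ splits $D$. Fixing an idempotent $\epsilon\in M_d(\F_q)$ of rank one, we get lines
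$$\ell_i=(\cE_i/\cE_{i-1})\epsilon.$$

Let $\phi$ be a Drinfeld-Stuhler module over $L\supset F$. Then $H_\fl(\phi)=H_\fl(M)$, the dual of the Tate module, is free of rank one over $O_D\otimes A_\fl$. These modules define $\rho_\phi$ up to conjugacy. For $a\in L^\times$, the \textit{twist} $\phi^{(a)}$ is obtained by replacing $\tau$ with $a\tau$. Multiplication by a $(q-1)$-th root of $a$ is an isomorphism $\phi^{(a)}\to\phi$ over $L^\sep$. Hence twisting multiplies $\rho_\phi$ by a Kummer character $G_L\to\F_q^\times$, and every such character occurs.

For nonconstant $\fn$, modules with full level-$\fn$ structure are represented by a smooth projective $F$-scheme $X_\fn$ \cite[\S\S4--6]{LRS}, and $X^D=X_\fn/(O_D/\fn)^\times$. The stabilizer of a geometric point is the finite group $\Aut(\phi)$.

Let $v$ be a place of a finite extension of $F$, of residue degree $f$ over the prime $\fy$. Denote by $\cW(v)$ the set of monic $P\in A[X]$ of degree $d$ such that $P(0)\in\F_q^\times\fy^f$ and $P$ is a power of a polynomial in $A[X]$ which is irreducible over $F_\infty$. The roots of such a $P$ have absolute value $|v|^{1/d}$ at $\infty$. If $f=1$, then $P$ itself is irreducible over $F_\infty$. We need two more known results.

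\begin{thm}[{\cite[\S9]{LRS}; see \cite[\S5]{AKP}}]\label{thmWeil}
If $v\nmid\fd\infty$, the reduced characteristic polynomial of Frobenius of a Drinfeld-Stuhler module over $k_v$ lies in $\cW(v)$ and is independent of $\fl\neq\fy$.
\end{thm}

\begin{thm}[{\cite[Thm. 4.10]{PapDS}}]\label{thmCM}
Let $E/F$ be an extension of degree $d$ which splits $D$ and has only one place over $\infty$. Let $H_E$ be the maximal unramified abelian extension of $E$ in which this place splits completely. Then $X^D(H_E)\neq\emptyset$.
\end{thm}

\section{Good reduction up to twist}

Potentially good reduction is treated in \cite[\S6]{LRS} and \cite[\S3]{AKP}. We need it at all places, including $\infty$, so we give a proof. The argument for existence is that of \cite{LRS}, which rests on a lemma of Drinfeld.

\begin{lem}\label{lemSimple}
Consider a chain over a field $k$.
\begin{enumerate}
\item If $N\subset V$ is a nonzero $D$-stable subspace with $\tau N=N$, then $N=V$.
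\item Assume $\tau V=V$. Any finite group of automorphisms of $V$ commuting with $D$ and $\tau$ spans a finite field over $\F_q$. If $\tau M+\fq M=M$ for a rigid prime $\fq$, this field is $\F_q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume that $k$ is algebraically closed. Put $\cF_i=\cE_i\cap N$. Each $\cF_{i+1}/\cF_i$ is an $M_d(k)$-module, so its dimension is a multiple of $d$. The sum of $d$ consecutive dimensions is $\dim N$. If $\dim N<d^2$, then $\cF_{i+1}=\cF_i$ for some $i$. The injection $\sigma^*\cF_i\to\cF_i$ induced by $\tau$ is then an isomorphism, as the degrees agree. By Lang's theorem, applied to $H^0(\cF_i(m\infty))$ for large $m$, the space $N$ is spanned by $\tau$-invariant vectors. These form a $D$-module of dimension $\dim N<d^2$ over $F$. This is impossible, since $D$ is a division algebra.

(2) By (1), a nonzero endomorphism commuting with $D$ and $\tau$ is surjective. So the span is a finite domain, hence a field $\F_q(\zeta)$. Let $\mu$ be the minimal polynomial of $\zeta$ over $\F_q$. The characteristic polynomial of $\zeta$ on $V$ is fixed by $\sigma$, so it lies in $F[X]$ and is a power of $\mu$. Under the last hypothesis, $\mu$ is therefore the minimal polynomial of $\zeta$ in the division algebra $\End_{D_\fq}V_\fq(M)\cong D_\fq$. Hence $\deg\mu$ divides $d$, and $\mu$ is irreducible over $F_\fq$. The latter means that $\deg\mu$ is prime to $\deg\fq$. As $\fq$ is rigid, $\deg\mu=1$.
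\end{proof}

In particular, if $D$ has a rigid prime, then $X_\fn\to X^D$ is a torsor under $(O_D/\fn)^\times/\F_q^\times$, and $X^D$ is smooth.

Let $x$ be any place of $F$ and $L$ a finite extension of $F_x$. Denote by $O$, $\varpi$, $v$ and $I_L$ its valuation ring, a uniformizer, the normalized valuation and the inertia group. The ring $R=O[T]_{(\varpi)}$ is the valuation ring of the Gauss norm on $L(T)$, and it contains the coefficient field $F$.

\begin{defn}
A Drinfeld-Stuhler module over $L$ has \textit{good reduction} if $V$ contains an $R$-lattice $\La$ with $\tau\La=\La$.
\end{defn}

Such a lattice is the set of vectors with bounded $\tau$-orbit, so it is unique and $D$-stable. Any $R$-lattice stable under $D$ and $\tau$ extends the $\cE_i$ to reflexive sheaves on the regular surface $\p^1_O$. These are locally free, and their special fibres form a chain, which we call the \textit{reduction}. If $\tau\La=\La$, then $\tau$ is an isomorphism at the generic point of the special fibre, so on $\p^1_O$
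\begin{equation}\label{eqDet}
\mathrm{div}\det(\tau:\sigma^*\cE_i\to\cE_{i+1})=d\cdot\Gamma,
\end{equation}
where $\Gamma$ is the closure of the point $T=\theta$. If moreover $x\neq\infty$, then $(T-\theta)\tau^{-1}$ is integral over $O[T]$, and the reduction is a Drinfeld-Stuhler module.

\begin{prop}\label{propGood}
Let $\phi$ be a Drinfeld-Stuhler module over $L$.
\begin{enumerate}
\item $\phi$ has good reduction over a finite Galois extension $L'$. The group $I_L$ acts on the reduction through a character $\chi$ with values in a finite field of endomorphisms.
\item $\phi$ has good reduction over $L$ if and only if $\chi=1$. For $\fl\neq x$, the actions of $I_L$ on $H_\fl(\phi)$ and on $H_\fl(\phi)/\fl$ have the same kernel as $\chi$.
\item If $D$ has a rigid prime different from $x$, there is an integer $m$ such that $\phi^{(a)}$ has good reduction whenever $v(a)=m$.
\end{enumerate}
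\end{prop}

\begin{proof}
(1) Take $0\neq y\in V$, and let $\tau^sy=\sum_{i<s}a_i\tau^iy$ be the first linear relation among its iterates. Not all $a_i$ vanish. Replacing $y$ by $by$ multiplies $a_i$ by $b^{q^s-q^i}$. So over a finite Galois extension $L'$ we can arrange that the largest Gauss norm of the $a_i$ is $1$. We now work over $L'$. The iterates of $y$ span a lattice of rank $s$. A nilpotent semilinear map in dimension $s$ has vanishing $s$-th power, so $\tau$ is not nilpotent on the reduction of this lattice. Thus the orbit of $y$ is bounded and does not tend to $0$.

For the norm defined by a basis of $V$, the ratio $\|\tau z\|/\|z\|^q$ lies between two positive constants. Hence the vectors with bounded orbit form a lattice $\La$, stable under $D$ and $\tau$. Since $y\in\La$, the map $\tau$ is not nilpotent on the reduction $\bar\La$. For large $j$, Lemma \ref{lemSimple}(1) applies to $N=\tau^j\bar\La$. Therefore $\tau\La=\La$. Inertia preserves $\La$ and acts linearly on $\bar\La$, commuting with $D$ and $\tau$. Lemma \ref{lemSimple}(2) now gives $\chi$.

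(2) Good reduction over $L$ clearly implies $\chi=1$. Conversely, assume $\chi=1$. Let $I$ be the inertia group of $L'/L$, let $\varpi'$ be a uniformizer of $L'$, and let $\mathbf e$ be a basis of $\La$. For $g\in I$ we have $g\mathbf e\equiv \mathbf e \pmod{\varpi'}$, so $g\tau^j\mathbf e\equiv\tau^j\mathbf e\pmod{(\varpi')^{q^j}}$. Choose $b\in L'$ with $\sum_{g\in I}g(b)=1$. For large $j$, the $I$-invariant tuple $\sum_gg(b\tau^j\mathbf e)$ is congruent to the basis $\tau^j\mathbf e$ modulo $\varpi'$. So $\La$ is defined over an unramified extension of $L$. Being Galois-stable, it is defined over $L$ by \'etale descent.

For $\fl\neq x$, \eqref{eqDet} and Hensel's lemma identify $H_\fl(\phi)$ with the module $H_\fl$ of the reduction, compatibly with inertia. A field of endomorphisms acts faithfully on this module and on its quotient by $\fl$.

(3) By \eqref{eqDet} and Lemma \ref{lemSimple}(2), $\chi$ takes values in $\F_q^\times$. It is therefore a power of the Kummer character of $\varpi$, and twisting by any element of a suitable valuation makes it trivial.
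\end{proof}

\section{The invariant at infinity and isogeny characters}

Let $\phi$ be a Drinfeld-Stuhler module over a field $L\supset F$. The maps $\tau:\ell_{i-1}\to\ell_i$ are nonzero, and $\ell_d=T\ell_0$. So a basis vector $y$ of $\ell_0$ satisfies
$$\tau^dy=c\cdot Ty\quad\text{for some }c\in L^\times.$$
Changing $y$ multiplies $c$ by a $(q^d-1)$-th power, and twisting by $a$ multiplies it by $a^w$. We obtain a class
$$c(\phi)\in L^\times/(L^\times)^w$$
which is compatible with extension of $L$ and \textit{invariant under twisting}. It comes from the first layer of the level structures at $\infty$ considered in \cite[\S8]{LRS}.

\begin{prop}\label{propInf}
Let $L/F_x$ be finite, and assume that $\phi$ has good reduction over $L$. There are integers $n_0,\dots,n_{d-1}\geq0$ with
$$\sum_jn_j=\max(0,-v(\theta)),\qquad v(c(\phi))\equiv\sum_jn_jq^j\pmod w.$$
If $x=\infty$, the residue field of $L$ is $\F_q$, and $D$ has a rigid prime, then all $n_j$ are positive.
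\end{prop}

\begin{proof}
On $\p^1_O$ the inclusion $\cE_{i-1}\subset\cE_i$ remains injective on the special fibre. Thus $(\cE_i/\cE_{i-1})\epsilon$ is a free $O$-module of rank one. Choose generators $y_0,\dots,y_d$ with $y_d=Ty_0$, and write $\tau y_{i-1}=\delta_iy_i$ with $\delta_i\in O$. Then $c=\prod_{i=1}^d\delta_i^{q^{d-i}}$. Put $n_j=v(\delta_{d-j})$.

The restriction of $\tau:\sigma^*\cE_{d-1}\to\cE_d$ to the section $T=\infty$ is the map $\sigma^*(\cE_{d-1}/\cE_{-1})\to\cE_d/\cE_0$. It is block triangular, with determinant $\prod_i\delta_i^d$ up to a unit. The curve $\Gamma$ meets this section with multiplicity $\max(0,-v(\theta))$. So \eqref{eqDet} gives the value of $\sum n_j$.

Under the last hypotheses, some $\delta_i$ is not a unit. On the reduction this means that $\tau\bar\cE_{i-1}\subset\bar\cE_{i-1}$. As the residue field is $\F_q$, the map $\tau$ is linear there. It is thus an injective element of the finite ring $\End(\bar\cE_{i-1})$, so it has finite order. By Lemma \ref{lemSimple}(2) it is a scalar. Then it preserves every $\bar\cE_j$, and no $\delta_j$ is a unit.
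\end{proof}

Now let $\fp\mid\fd$, and let $e>1$ be the index of $D_\fp$. Put $r=d/e$, and let $\kappa$ be the extension of $A/\fp$ of degree $e$. The radical of $O_D\otimes A_\fp$ is generated, on either side, by an element $\Pi$ with $\Pi^e=\fp$. The quotient by the radical is $M_r(\kappa)$. Composing $\rho_\phi$ with the projection to $\GL_r(\kappa)$ and the determinant gives
$$\varrho_{\phi,\fp}:G_L\to\kappa^\times.$$
When $D_\fp$ has invariant $1/d$, this is a canonical isogeny character of \cite{AKP}, up to inversion. The next statement is a calculation in the style of Raynaud; compare \cite[Prop. 4.2]{AKP}.

\begin{prop}\label{propChar}
If $L/F_\fp$ is finite and unramified and $\phi$ has good reduction over $L$, then $\varrho_{\phi,\fp}(I_L)=\kappa^\times$.
\end{prop}

\begin{proof}
We may assume that $L$ contains $\kappa=\F_{q^f}$. Let $\cM$ be the module of sections of $\cE_0$ over $\Spec O[T]$, tensored over $A$ with $A_\fp$, and put $\cN=\cM/\cM\Pi$. The powers of $\Pi$ filter the free $O$-module $\cM/\fp\cM$, with $e$ graded pieces isomorphic to $(\cN,\tau)$. The last piece is a submodule, so $\cN$ is free over $O$. By \eqref{eqDet}, the cokernel of $\tau$ on $\cM/\fp\cM$ has length $d\cdot v(\fp(\theta))=d=er$. Hence, for an idempotent $\epsilon'\in M_r(\kappa)$ of rank one, the cokernel of $\tau$ on $\cN\epsilon'$ has length $1$.

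Decompose $\cN\epsilon'=\bigoplus_{i\in\Z/f\Z}\cN_i$ according to the $\F_q$-embeddings $\kappa\to O$, so that $\tau\cN_{i-1}\subset\cN_i$. Exactly one of these inclusions is strict, and it has colength $1$. For that $i$, the map $\tau^f$ multiplies a generator of $\det\cN_i$ by a uniformizer $\varpi$. The $\tau^f$-invariants of $\det\cN_i\otimes L^\sep$ form the $\kappa$-line on which $G_L$ acts by $\varrho_{\phi,\fp}$. They are given by the roots of $\varpi z^{q^f}=z$, which generate a totally ramified extension of degree $q^f-1$.
\end{proof}

\section{Global points}

\subsection{Fields of moduli}

Papikian proved the following when $K$ splits $D$, and also when $d$ is prime to $q^d-1$; see \cite[\S6]{PapDS}.

\begin{thm}\label{thmModuli}
For any field $K\supset F$, every point of $X^D(K)$ comes from a Drinfeld-Stuhler module over $K$. In particular, $X^D(K)=\emptyset$ unless $K$ splits $D$.
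\end{thm}

\begin{proof}
By Lemma \ref{lemSimple}(2), the stabilizers for $X_\fn\to X^D$ have order prime to $q$, so the residue field extensions are separable. The point is therefore represented by a module $\phi$ over $K^\sep$ which is isomorphic to all its conjugates. The group $\widetilde G$ of automorphisms of $\phi$ that are semilinear for some element of $G_K$ is an extension of $G_K$ by $\Aut(\phi)$.

Let $m$ be the order of $\Aut(\phi)$. This group spans a field, so it acts faithfully on the line $\ell_0$, through the full group of $m$-th roots of unity. Thus $\widetilde G$ acts on $\ell_0^{\otimes m}$ through $G_K$. By Hilbert's Theorem 90 there is a nonzero invariant vector, and we can write it as $y^{\otimes m}$. The stabilizer of $y$ in $\widetilde G$ maps isomorphically onto $G_K$. This is a descent datum for $\phi$. It is continuous because $\phi$ and $y$ are defined over a finite extension of $K$.
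\end{proof}

\subsection{Class group conditions}

From now on $K$ is a finite extension of $F$.

\begin{thm}\label{thmRec}
Assume that $D$ has two rigid primes and that $X^D(K)\neq\emptyset$. Then the pole divisor of $\theta$ in $K$ is a sum of effective divisors $\Delta_0+\cdots+\Delta_{d-1}$ such that
$$\Delta_0+q\Delta_1+\cdots+q^{d-1}\Delta_{d-1}$$
is divisible by $w$ in the divisor class group of $K$. Moreover, each place of degree $1$ over $\infty$ occurs in every $\Delta_j$.
\end{thm}

\begin{proof}
By Theorem \ref{thmModuli} there is a module $\phi$ over $K$. Every place $v$ of $K$ is prime to one of the rigid primes. So by Proposition \ref{propGood}(3) some twist of $\phi$ over $K_v$ has good reduction. Proposition \ref{propInf} attaches integers $n_{v,j}$ to this twist, and they vanish for $v\nmid\infty$. Put $\Delta_j=\sum_vn_{v,j}[v]$. As $c(\phi)$ is invariant under twisting, any representative $c\in K^\times$ satisfies $\mathrm{div}(c)\equiv\sum_jq^j\Delta_j\pmod w$.
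\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Suppose $X^D(K)\neq\emptyset$, and put $m_j=\deg\Delta_j$. Then
$$\sum_jm_j=[K:F],\qquad w\ \Big|\ \sum_jm_jq^j.$$
In case (2) only one $\Delta_j$ is nonzero, so $w$ divides $q^j[K:F]$. This is a contradiction.

In case (1) we claim that all $m_j$ equal $1$. If some $m_j\geq q$, subtract $q$ from $m_j$ and add $1$ to $m_{j+1}$, with indices modulo $d$. This preserves $\sum m_jq^j$ modulo $w$. It lowers $\sum m_j$ but keeps it positive. After finitely many steps we obtain the base-$q$ digits of a positive multiple of $w$ not exceeding $q^d-1$. These digits are all equal and nonzero, so their sum is at least $d$. Since the original sum was $d$, no step was made, and the claim follows. Now $\Delta_0$ is a place of degree $1$. It occurs in every $\Delta_j$, so its ramification index is $d$. This is again a contradiction.
\end{proof}

With a single rigid prime we can use isogeny characters instead. The following is a variant of \cite[Thm. 6.6]{AKP} for fields of any degree.

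\begin{prop}\label{propAlpha}
Let $\fq$ be a rigid prime, and let $\fp\neq\fq$ be a prime dividing $\fd$. Put $N=\#\kappa^\times$. Assume that $\fp$ is inert in $K$, with $\fP$ the place over it. Suppose that there is $\alpha\in K^\times$ such that
\begin{itemize}
\item all valuations of $\alpha$ are divisible by $N$;
\item $\alpha$ is an $N$-th power in $K_v$ for all $v\mid\fq$;
\item $\alpha$ is a unit at $\fP$, with residue $\zeta^{|\fp|-1}$ for a generator $\zeta$ of $k_\fP^\times$.
\end{itemize}
Then $X^D(K)=\emptyset$.
\end{prop}

\begin{proof}
Otherwise there is a module $\phi$ over $K$. The character $\eta=\varrho_{\phi,\fp}^{q-1}$ is killed by $N$ and invariant under twisting. By Proposition \ref{propGood} it is unramified outside $\fp\fq$. Regard it as an id\`ele class character. The first two hypotheses give $\eta_v(\alpha)=1$ for $v\neq\fP$, so $\eta_\fP(\alpha)=1$.

On the other hand, some twist of $\phi$ has good reduction over $K_\fP$. By Proposition \ref{propChar}, its isogeny character maps $k_\fP^\times$ onto $\kappa^\times$. The value of that character at $\alpha$ therefore has order $N/(|\fp|-1)>q-1$. Hence $\eta_\fP(\alpha)\neq1$.
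\end{proof}

\subsection{Congruence conditions at all levels}

In this subsection $D$ need not have a rigid prime.

\begin{thm}\label{thmConverse}
Let $\rho=(\rho_\fl):G_K\to\widehat O_D^\times$ be continuous. Let $\fp$ be any prime, and $S$ a finite set of places of $K$ containing those over $\fp\infty$. Assume:
\begin{itemize}
\item[(a)] for $v\in S$, the restriction of $\rho_\fp$ to $G_{K_v}$ is the representation on $H_\fp(\phi_v)$ for a Drinfeld-Stuhler module $\phi_v$ over $K_v$;
\item[(b)] for $v\notin S$ there is $P_v\in\cW(v)$ such that, for every $\fl$ not below $v$, $\rho_\fl$ is unramified at $v$ and Frobenius has reduced characteristic polynomial $P_v$.
\end{itemize}
Then there is a Drinfeld-Stuhler module over $K$ whose reduced Frobenius polynomial is $P_v$ for almost all $v$.
\end{thm}

We first construct a motive whose rank may be too large. Then we reduce the rank and recover the action of $D$.

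\begin{lem}\label{lemLattice}
Let $V$ be a finite-dimensional $K(T)$-space with a $\sigma$-semilinear map $\tau$ such that $\tau V=V$. A basis of $V$ defines reductions $V_v$ over $k_v(T)$ for almost all $v$. Let $x$ be a place of $F$, and $R_x\subset K(T)$ the ring of functions without poles over $x$. Let $\Psi=a\tau^m$, where $a\in F^\times$ and $m$ is a positive multiple of $\deg x$. Suppose that, for almost all $v$, the eigenvalues of the linear map $\Psi^{\deg v}$ on $V_v$ are units over $x$. Then $\Psi\La=\La$ for some $R_x$-lattice $\La\subset V$.
\end{lem}

\begin{proof}
Let $0\neq y\in V$, and let $\Psi^sy=\sum_{i<s}a_i\Psi^iy$ be the first relation among its iterates. For almost all $v$ it reduces to the first relation among the iterates of $\bar y$. Fix such a $v$ and a place of $k_v(T)$ over $x$; this place is fixed by $\sigma^m$. By hypothesis, the iterates of $\bar y$ span a lattice $\La'$ of rank $s$ over its valuation ring, and $\Psi\La'=\La'$.

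Modulo the maximal ideal, $\La'$ is an $s$-dimensional space spanned by the iterates of one vector. It is therefore spanned by the first $s$ iterates. So these form a basis of $\La'$, the $\bar a_i$ are integral, and $\bar a_0$ is a unit. Since this holds for almost all $v$, we get $a_i\in R_x$ and $a_0\in R_x^\times$. Hence $\La_y=\sum_{i<s}R_x\Psi^iy$ satisfies $\Psi\La_y=\La_y$. Take the sum of the $\La_y$ over a basis of $V$.
\end{proof}

\begin{lem}\label{lemMotive}
Under the hypotheses of Theorem \ref{thmConverse}, there are an integer $h\geq1$ and a motive over $K$ whose Frobenius polynomial is $P_v^{dh}$ for almost all $v$.
\end{lem}

\begin{proof}
Let $Y$ be the smooth projective curve over $\F_q$ with function field $K$, and write $Y-S=\Spec B$. In this proof, products without a subscript are over $\F_q$. Let $G_K$ act on $H=O_D\otimes_A A_\fp$ through $\rho_\fp$. By \cite[Prop. 4.1.1]{Katz}, the local system $H/\fp^m$ on $Y-S$ corresponds to a projective $B\otimes A/\fp^m$-module $\cN_m$ with an isomorphism $\tau:\sigma^*\cN_m\to\cN_m$. Put $\tau'=(T-\theta)\tau^{-1}$.

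For $v\in S$, fix a $K_v[T]$-basis of the motive $M_v$ of $\phi_v$. By (a) there are isomorphisms $\cN_m\otimes_BK_v\cong M_v/\fp^m$, compatible with $\tau$ and with change of $m$. The lattices spanned by the chosen bases extend the $\cN_m$ to a compatible system of vector bundles $\cF_m$ on $Y\times\Spec A/\fp^m$. The matrices of $\tau$ and $\tau'$ on the $M_v$ have entries in $K_v[T]$, so they involve only finitely many coefficients. Hence there is an effective divisor $\Delta$, supported on $S$ and independent of $m$, such that
$$\tau:\sigma^*\cF_m\to\cF_m(\Delta),\qquad \tau':\cF_m\to(\sigma^*\cF_m)(\Delta).$$
By Grothendieck's existence theorem, the bundles and both maps algebraize over $Y\times\Spec A_\fp$. Restrict to $Y-S$ and invert $\fp$. We get a finite projective $B\otimes F_\fp$-module $\cN$ with maps $\tau,\tau'$ whose two composites are $T-\theta$. For $v\notin S$, the characteristic polynomial of $\tau^{\deg v}$ on $\cN\otimes_Bk_v$ is $P_v^d$, since this holds for $\cN_m$ for every $m$.

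The triple $(\cN,\tau,\tau')$ descends to $B\otimes Q$ for some finitely generated $F$-subalgebra $Q\subset F_\fp$. The characteristic polynomials are still $P_v^d$ for all $v\notin S$, because $k_v\otimes Q\to k_v\otimes F_\fp$ is injective. Specialize at a maximal ideal of $Q$, whose residue field has finite degree $h$ over $F$, and restrict scalars to $F$. This gives a projective $B\otimes F$-module with maps $\tau,\tau'$ and Frobenius polynomials $P_v^{dh}$.

Its base change to the principal ideal domain $K\otimes F$ is free. Let $M'$ be the $K[T]$-span of a basis. The matrices of $\tau$ and $\tau'$ have entries in $K[T][1/a]$ for some $0\neq a\in A$. For each prime $\fl\mid a$, Lemma \ref{lemLattice} gives an $R_\fl$-lattice $\La$ with $\tau^{\deg\fl}\La=\La$. Then $\La_\fl=\sum_{0\leq i<\deg\fl}\tau^i\La$ satisfies $\tau\La_\fl=\La_\fl$. Replacing the localization of $M'$ at each such $\fl$ by $\La_\fl$ produces the motive.
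\end{proof}

\begin{proof}[Proof of Theorem \ref{thmConverse}]
Take the motive of Lemma \ref{lemMotive}, and let $M$ be the direct sum of its simple subquotients. Let $G_K$ act on $D_\fl$ by left multiplication through $\rho_\fl$, and let $W_\fl$ be the graded module of the socle filtration. Right multiplication by $D_\fl$ preserves this filtration. So $W_\fl$ is a semisimple representation with a commuting right action of $D_\fl$, and it is free of rank one over $D_\fl$. By Theorem \ref{thmTate} and the theorems of Chebotarev and Brauer-Nesbitt,
\begin{equation}\label{eqVW}
V_\fl(M)\cong W_\fl^{\oplus h}\quad\text{for all }\fl.
\end{equation}

\textit{Step 1: the center $Z$ of $\End^0(M)$ is a field with one place over $\infty$.} Choose $v\notin S$, of residue degree $1$ over $F$, at which $M$ and a basis of $Z$ have good reduction. Choose $\fl$ not below $v$. Let $\mathcal B$ be the image of $F_\fl[G_K]$ in $\End V_\fl(M)$, and $\pi\in\mathcal B$ the Frobenius at $v$. By Theorem \ref{thmTate} the center of $\mathcal B$ is $Z\otimes_F F_\fl$. By \eqref{eqVW}, $\mathcal B$ embeds into $\End_{D_\fl}W_\fl\cong D_\fl$.

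The polynomial $P_v$ is irreducible over $F$, hence square-free over the separable extension $F_\fl$. So it is the minimal polynomial of $\pi$, and the centralizer of $\pi$ in $D_\fl$ is $F_\fl[\pi]$. Thus $Z\subset F_\fl[\pi]$. Both $Z$ and $\pi$ lie in $\End^0(\bar M)$, where $\bar M$ is the reduction at $v$, and $\End^0(\bar M)\otimes_F F_\fl$ acts faithfully on $V_\fl(M)$. Therefore $Z\subset F[\pi]\cong F[X]/(P_v)$. As $P_v$ is irreducible over $F_\infty$, the claim follows.

\textit{Step 2: we may take $h=1$.} By Step 1, $M$ is isogenous to $M_0^{\oplus a}$ with $M_0$ simple. Let $\delta$ be the index of the division algebra $\End^0(M_0)$, and $\delta_\lambda$ its local index at a finite place $\lambda$ of $Z$. By Theorem \ref{thmTate}, the simple constituents of $V_\fl(M_0)$ correspond to the places $\lambda\mid\fl$ and have multiplicities $\delta/\delta_\lambda$. So \eqref{eqVW} gives $h\mid a\delta/\delta_\lambda$ for all finite $\lambda$. The local invariants of a division algebra sum to zero, and only one place of $Z$ has been omitted. Hence $\delta$ is the least common multiple of the $\delta_\lambda$, and $h\mid a$. Replacing $M$ by $M_0^{\oplus a/h}$, we have $V_\fl(M)\cong W_\fl$ for all $\fl$. Now $M$ has rank $d^2$.

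\textit{Step 3: the action of $D$.} The algebra $C=\End^0(M)$ is central simple over $Z$. By Theorem \ref{thmTate}, the action of $D_\fl$ on $W_\fl$ embeds $D^\opp\otimes_FZ_\lambda$ into $C_\lambda$ for every finite $\lambda$. So $C$ has degree $db$ for an integer $b$, and the centralizer of this subalgebra has degree $b$. Consequently $b$ kills the invariants of $C\otimes_FD$ at all finite places of $Z$, and hence also at the remaining place. Over a global field the index equals the exponent, so the Brauer class of $C\otimes_FD$ contains an algebra $C'$ of degree $b$. Then $C\cong D^\opp\otimes_FC'$. Thus $D$ acts on $M\otimes_AF$ from the right, commuting with $\tau$. We replace $M$ by the isogenous motive $M\cdot O_D$.

\textit{Step 4: the chain.} By the definition of $\cW(v)$, Lemma \ref{lemLattice} applies with $x=\infty$ and $\Psi=T^{-1}\tau^d$. It gives a lattice $\La$ with $\tau^d\La=T\La$. Let $\sD_\infty$ be the stalk of $\sD$ at $\infty$, and put
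$$\La_0=\sum_{0\leq i<d}(\tau^i\La)\,\sD_\infty,\qquad \La_i=\tau^i\La_0\quad(i\geq0).$$
Then $\La_i\subset\La_{i+1}$ and $\La_{i+d}=T\La_i$, and the last rule defines $\La_i$ for $i<0$. The quotients $\La_{i+1}/\La_i$ all have the same length, which must be $d$. Gluing $M$ to the $\La_i$ gives a $\sD$-elliptic sheaf over $K$ with the required Frobenius polynomials.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
By Theorem \ref{thmModuli}, a point of $X^D(K)$ gives a family which is coherent at every level.

(1) Let $(\phi_v)$ be coherent at every level. For each $\fn$, the homomorphisms that witness coherence all have the same kernel, by Chebotarev's theorem. So they form a nonempty finite set. An element of the inverse limit of these sets is a homomorphism $\rho:G_K\to\widehat O_D^\times$. By compactness of $\widehat O_D^\times$, its restriction to each $G_{K_v}$ is conjugate to $\rho_{\phi_v}$. Choose a prime $\fp$. Let $S$ consist of the places over $\fp\fd\infty$ and those where $\rho$ modulo $\fp$ ramifies. For $v\notin S$, the module $\phi_v$ has good reduction by Proposition \ref{propGood}(2). By Theorem \ref{thmWeil}, the hypotheses of Theorem \ref{thmConverse} hold. Hence $X^D(K)\neq\emptyset$.

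(2) We first note that the modules over $K_v$ are parametrized by a compact metrizable space, on which the conjugacy class of $\rho_\phi$ modulo $\fn$ is locally constant for every $\fn$. Indeed, choose $\fl$ not below $v$. By Proposition \ref{propGood}, $\rho_\phi$ modulo $\fl$ is tamely ramified, so there are finitely many possibilities for it. Each possibility defines a twist of the projective scheme $X_\fl$ over $K_v$, which carries a universal family. We take the disjoint union of the sets of $K_v$-points of these twists. Local constancy follows from Krasner's lemma, since the $\fn$-torsion is finite \'etale.

Let $\fn_1\mid\fn_2\mid\cdots$ be a cofinal sequence of nonconstant levels, and suppose that $(\phi_{v,i})_v$ is coherent at level $\fn_i$ for each $i$. We must show that $X^D(K)\neq\emptyset$. Fix a finite set $S$ which contains the places over $\fd\infty$ and whose ring of $S$-integers is principal. For each $i$, almost all $\phi_{v,i}$ have good reduction, by Proposition \ref{propGood}(2). By Proposition \ref{propGood}(3) we can twist the whole family by one element of $K^\times$ so that $\phi_{v,i}$ has good reduction for every $v\notin S$. This preserves coherence. After a diagonal argument we may also assume that $\phi_{v,i}$ converges to some $\phi_v$ for every $v$.

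Fix $\fn$. For large $i$, let $\rho_i:G_K\to(O_D/\fn)^\times$ witness the coherence of $(\phi_{v,i})_v$. The $\rho_i$ are unramified outside $S$ and the divisors of $\fn$. At these finitely many places their restrictions are eventually constant up to conjugacy. So they cut out separable extensions of $K$ of bounded degree and discriminant, and there are finitely many of these \cite[\S8.23]{Goss}. One homomorphism therefore occurs for infinitely many $i$. It shows that $(\phi_v)$ is coherent at level $\fn$. Now apply (1).
\end{proof}

\begin{rem}
Assume that $D$ has a rigid prime and $X^D(K)=\emptyset$. Then descent along one of the torsors $X_\fn\to X^D$ already rules out every adelic point. Indeed, suppose that an adelic point lifts to the twist of $X_\fn$ by $\xi:G_K\to(O_D/\fn)^\times/\F_q^\times$. By Theorem \ref{thmModuli}, its components come from modules $\phi_v$. So the obstruction in $\Br(K)[q-1]$ to lifting $\xi$ to $(O_D/\fn)^\times$ vanishes locally, hence globally. A global lift differs from each $\rho_{\phi_v}$ modulo $\fn$ by a character with values in $\F_q^\times$. Suitable twists of the $\phi_v$ are then coherent at level $\fn$.
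\end{rem}

\section{Counterexamples to the Hasse principle in all dimensions}

For curves, the local points are determined in \cite{PapLocal}. In any dimension, complex multiplication supplies enough of them for our purpose.

\begin{prop}\label{propLocal}
\begin{enumerate}
\item For every place $x$ of $F$, the variety $X^D$ has a point over the unramified extension of $F_x$ of degree $d$.
\item If $\fy$ is a prime with $\deg\fy>d\deg\fd$, then $X^D(F_\fy)\neq\emptyset$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $E$ be as in Theorem \ref{thmCM}, and $O_E$ the integral closure of $A$ in $E$. The infinite place of $E$ and the principal primes of $O_E$ split completely in $H_E$. So $X^D$ has a point over the completion of $E$ at any of these places. For (1), use weak approximation to choose $E$ in which $x$, $\infty$ and all primes dividing $\fd$ are inert.

For (2), recall that over a finite field with $Q$ elements there is a monic irreducible polynomial of any degree $s\geq1$ with any prescribed nonzero constant term. Indeed, a fibre of the norm has $1+Q+\cdots+Q^{s-1}$ elements, which is more than the proper intermediate fields contain.

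Put $m=\deg\fy$ and $s=\gcd(d,m)$. Choose an irreducible polynomial $g=\sum_{j=0}^sc_jX^{s-j}\in\F_q[X]$ with $c_0=c_s=1$. Consider
$$f=X^d+\sum_{j=1}^{s-1}c_jT^{jm/s}X^{d-jd/s}+\sum_{i=1}^{d-1}r_iX^{d-i}+\fy.$$
We can choose $r_i\in A$ of degree $\leq\deg\fd$ so that $f$ is irreducible modulo every prime dividing $\fd$ and the coefficient of $X$ is nonzero. Let $E=F(\pi)$, where $f(\pi)=0$. Then $E$ has degree $d$ and splits $D$.

Since $\deg r_i<m/d$, we have $|\pi|=q^{m/d}$ at any place over $\infty$, and $\pi^{d/s}/T^{m/s}$ reduces there to a root of $g$. Such a place has ramification index at least $d/s$ and residue degree at least $s$, so it is unique. The ideal $\pi O_E$ has norm $\fy$, so it is a principal prime. The coefficient of $X$ in $f$ is nonzero of degree $<m$, so $0$ is a simple root of $f$ modulo $\fy$. Hence the completion of $E$ at $\pi O_E$ is $F_\fy$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
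Let $\Sigma$ be a finite set of places of $F$ which contains $\infty$ and all primes of degree $\leq d\deg\fd$. Let $K/F$ have degree $n$, with all places of $\Sigma$ inert. By Proposition \ref{propLocal}, $X^D$ has points over all completions of $K$. Together with Theorem \ref{thmA}(2), this proves (2).

For (1), let $\fq$ be a rigid prime. The invariants of $D$ sum to zero, so there is another prime $\fp\mid\fd$. We construct a field $K$ as above, together with an element $\alpha$ as in Proposition \ref{propAlpha}. As in the classical constructions of ideal classes by Nagell and Yamamoto, we use a polynomial whose constant term is a perfect power.

For each $x\in\Sigma$ we choose an element $u_x$ of norm $1$ which generates the unramified extension of $F_x$ of degree $n$. For $x\neq\fq$ we take $u_x=\zeta_x^{|x|-1}$, where $\zeta_x$ is a root of unity of order $|x|^n-1$. For $x=\fq$ we take an $N$-th power. This is possible because the rational points of the norm-one torus are Zariski dense, and hence so are their $N$-th powers. The minimal polynomial $f_x$ of $u_x$ has integral coefficients and constant term $(-1)^n$.

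Let $\fm$ be a high power of the product of the finite primes in $\Sigma$, and let $b\in A$ have large degree, with $b\equiv1\pmod\fm$. We choose
$$f=X^n+a_1X^{n-1}+\cdots+a_{n-1}X+(-1)^nb^{Nn}\in A[X]$$
so that
\begin{itemize}
\item $f\equiv f_x\pmod{\fm A_x}$ for all finite $x\in\Sigma$;
\item $a_{n-1}\equiv1\pmod b$;
\item $b^{-Nn}f(b^NX)$ is close to $f_\infty$.
\end{itemize}
To see that this is possible, note that the first two conditions are congruences on the $a_i$ modulo $\fm b$. Subject to them, $a_ib^{-Ni}$ can be brought within $|\fm b|/|b|^N$ of any element of $F_\infty$. This bound tends to $0$ as $\deg b$ grows, because $N>1$.

Let $K=F(\alpha)$, where $f(\alpha)=0$. By Krasner's lemma, $K/F$ is separable of degree $n$ and all places of $\Sigma$ are inert. Moreover, $\alpha$ is close to $u_x$ at each finite $x\in\Sigma$, and $\alpha/b^N$ is close to $u_\infty$. This gives the conditions of Proposition \ref{propAlpha} at the places over $\Sigma$. At the other places $\alpha$ is a unit, except over the primes $\fl\mid b$. For such $\fl$, the coefficient $a_{n-1}$ is a unit. So exactly one root of $f$ has positive $\fl$-adic valuation, and this valuation is $Nn\cdot\mathrm{ord}_\fl(b)$. Thus all valuations of $\alpha$ are divisible by $N$, and $X^D(K)=\emptyset$.

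Finally, given finitely many such fields, add to $\Sigma$ a prime which splits completely in all of them. The construction then gives a new field.
\end{proof}

\begin{rem}
If $X^D(K_v)\neq\emptyset$ for all $v$, then every $K_v$ splits $D$, by Theorem \ref{thmModuli}. So $K$ splits $D$ and $d\mid[K:F]$. Theorem \ref{thmB}(1) therefore covers every degree in which the Hasse principle can fail.
\end{rem}

\end{document}
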